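\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\CT}{\operatorname{CT}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}

\begin{document}
\title[Regularized inner products in arbitrary dimension]{Regularized inner products and higher Green's functions in arbitrary dimension}
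\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Kane, and von Pippich expressed regularized inner products of meromorphic elliptic modular forms through higher Green's functions. We extend their results to orthogonal groups of signature $(2,n)$ for every $n$. Our regularization exists for all meromorphic forms on any compact quotient of a bounded symmetric domain. The inner product of two series attached to special divisors depends on the parity of $n$. For even $n$ it is a finite sum over the intersection of the divisors, and is algebraic up to $\pi^n$. For odd $n$ it is a period of a higher Green's function, for which we prove an algebraicity theorem of Gross--Zagier type.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Summing $(\lambda,Z)^{-k}$ over the vectors $\lambda$ of fixed positive norm in a lattice of signature $(2,n)$ produces a cusp form. This construction is due to Zagier \cite{Za} for $n\le2$ and to Oda \cite{Od} in general. Vectors of negative norm give meromorphic forms, with the singularities of Borcherds' additive lifts \cite[Theorem 14.3]{Bo}. For $n=1$ these are the functions
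\[
f_\A(z)=D^{\frac k2}\sum_{Q\in\A}Q(z,1)^{-k}
\]
of Bengoechea \cite{Be}, where $\A$ is a class of binary quadratic forms of discriminant $-D<0$.

Bringmann, Kane, and von Pippich extended Petersson's regularized inner product \cite{Pe} to all meromorphic cusp forms for $\SL_2(\Z)$ \cite[Theorem 1.3]{BKP}. They evaluated $\langle f,f_\A\rangle$ in terms of the principal parts of $f$ and derivatives of the higher Green's function $G_k$ \cite[Theorem 1.4]{BKP}. In particular, $\langle f_\A,f_\B\rangle$ is essentially a CM-value of $G_k$ \cite[Corollary 1.5]{BKP}. Such values are the subject of the algebraicity conjecture of Gross and Zagier \cite{GZ}, which is now a theorem \cite{BEY,Li2,BLY}.

Later work treats other Fuchsian groups \cite{Ze1}, weight two \cite{Lo}, and the degenerate part of the inner product \cite{BK}, always on curves. Zemel \cite{Ze1} raised the question of whether meromorphic Hilbert and Siegel modular forms behave similarly. Cycle integrals and polar harmonic Maass forms have since been studied in higher dimension \cite{ADKS,Ki}, but we know of no evaluation of inner products of two meromorphic forms there. The new difficulty is that polar divisors may be singular, meet each other, and run into the boundary.

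We begin with the regularization. Let $X=\Gamma\backslash G/K$ be the quotient of a bounded symmetric domain by a torsion-free lattice, and fix an automorphic line bundle on $X$. (For groups with torsion, pass to a subgroup and divide by the index.) A meromorphic section $f$ has a principal value $[f]$, which is a distribution. Let $\mathbb S$ be the space of those $f$ for which $[f]$ is a finite sum of invariant derivatives of functions in $L^2(\Gamma\backslash G)$. If $X$ is compact, then $\mathbb S$ contains all meromorphic sections. If $X$ is a curve, then it contains all meromorphic cusp forms. Let $\Box$ be the $\overline\partial$-Laplacian and $(\cdot,\cdot)_X$ the $L^2$-pairing. We define
\begin{equation}\label{def}
\langle f,g\rangle:=\CT_{\eps=0}\big(e^{-\eps\Box}[f],[g]\big)_X,
\end{equation}
and use the same notation for other distributions. Here a function \emph{has the constant term} $c_{0,0}$ if, as $\eps\to0^+$, it equals a finite sum $\sum c_{a,b}\,\eps^a(\log\eps)^b$ with $a\le0$ and $b\in\N_0$, up to $o(1)$.

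\begin{theorem}\label{T1}
Let $f,g\in\mathbb S$.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item If $f$ or $g$ has compact polar divisor, then $\langle f,g\rangle$ exists. In particular, on compact $X$ it exists for all meromorphic forms.
\item Wherever it exists, the product is sesquilinear and Hermitian, and $\langle Tf,g\rangle=\langle f,T^*g\rangle$ for Hecke operators $T$.
\item For holomorphic forms it is the Petersson inner product. For meromorphic cusp forms on a curve it is Petersson's principal value, if the latter exists.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Finite parts of $\int f\overline g$ defined by cutting out a divisor depend on auxiliary choices \cite{FK,Sv}. Smoothing by the heat operator, a standard device, avoids these.
\item If $f$ and $g$ have a common pole on a curve, then we do not claim that \eqref{def} agrees with the regularization of \cite{BKP}.
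\end{enumerate}
\end{remarks}

We now turn to orthogonal groups. Let $V$ be a quadratic space over a totally real field $\F\subset\R$, such that $V_\R:=V\otimes_\F\R$ has signature $(2,n)$ with $n\geq 1$ and $V$ is definite at the other real places. Let $G=\SO_0(V_\R)$ and let $\Gamma\subset G\cap\SO(V)$ be a torsion-free arithmetic group. The domain $\D$ of positive planes $z\subset V_\R$ is identified with a component of $\{[Z]:(Z,Z)=0,\ (Z,\overline Z)>0\}$. A form of weight $k$ is a $\Gamma$-invariant function of $Z$, homogeneous of degree $-k$, with pointwise norm $|f(Z)|((Z,\overline Z)/2)^{k/2}$.

Let $\lambda$ be a real multiple of a vector of $V$ with $(\lambda,\lambda)=-1$, and put $\A=\Gamma\lambda$. The special divisor of $\A$ is $Z_\A:=\Gamma_\lambda\backslash\D_\lambda$, where $\D_\lambda:=\{z:z\perp\lambda\}$. For an integer $k>n$, which is the range of absolute convergence, set
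\[
f_\A(Z):=\sum_{\lambda\in\A}(\lambda,Z)^{-k}.
\]
\emph{Throughout we exclude the two cases in which $V\cap\lambda^\perp$ is isotropic of dimension three or split of dimension four.} In these cases $Z_\A$ is a modular curve or is covered by a product of two modular curves. Nothing is excluded if $n\notin\{2,3\}$ or if $X$ is compact.

Let $\sigma\in\{0,1\}$ be congruent to $k$ modulo $2$. With $\alpha:=\frac{k+\sigma}2$ and $\alpha':=\frac{k-\sigma-n}2+1$, put
\[
g_k(u):=\frac{\Gamma(\alpha)\Gamma(\alpha')}{\Gamma(\alpha+\alpha')}(1+u)^{-\alpha}\,{}_2F_1\Big(\alpha,\alpha';\alpha+\alpha';\frac1{1+u}\Big).
\]
Write $u_\lambda(z):=\sinh^2 d(z,\D_\lambda)$, and let $\lambda_{z^\perp}$ be the projection of $\lambda$ to $z^\perp$. The \emph{higher Green's function} of $\A$ is
\[
G_\A(z):=\sum_{\lambda\in\A}(\lambda_{z^\perp})^\sigma g_k(u_\lambda(z)).
\]
For even $k$ this is a specialization of the Green's function of Bruinier \cite{Br} and Oda--Tsuzuki \cite{OT}. For odd $k$ it is vector-valued. In Section \ref{S4} we define a raising operator $R$, with adjoint $R^*$. The distribution $\mathscr P_f:=(R^*)^k[f]$ is supported on the poles of $f$ and depends only on its principal parts.

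\begin{theorem}\label{T2}
We have $f_\A\in\mathbb S$. For every $f\in\mathbb S$ of weight $k$,
\[
\langle f,f_\A\rangle=\frac{(-1)^k}{2^k(k-1)!}\langle\mathscr P_f,G_\A\rangle,
\]
and either side exists if the other does. If the polar divisor of $f$ is compact and avoids $Z_\A$, then the pairing on the right needs no regularization.
\end{theorem}

Our main result evaluates $\langle f_\A,f_\B\rangle$ for a second orbit $\B=\Gamma\mu$. The two divisors may be non-compact, intersect, or coincide. For $\lambda\in\A$ put $t_\lambda:=-(\lambda,\mu)$. If $|t_\lambda|<1$, then $\D_\lambda$ and $\D_\mu$ meet, and we set $Z_{\lambda,\mu}:=(\Gamma_\lambda\cap\Gamma_\mu)\backslash(\D_\lambda\cap\D_\mu)$. If $|t_\lambda|>1$, then they have positive distance. Define
\[
G_\A^{\rm reg}(z):=\sum_{\lambda\in\A,\ |t_\lambda|>1}t_\lambda^\sigma\,g_k(u_\lambda(z))\quad(z\in\D_\mu),\qquad
\iota:=\mathbf 1_{\A=\B}+(-1)^k\mathbf 1_{\A=-\B}.
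\]

\begin{theorem}\label{T3}
The product $\langle f_\A,f_\B\rangle$ exists. If $n$ is odd, then
\[
\langle f_\A,f_\B\rangle=\pi\binom{\frac n2-1}{k-1}\int_{Z_\B}G_\A^{\rm reg}+\iota\,d_{k,n}\vol(Z_\B).
\]
If $n$ is even, then it is given by the finite sum
\[
\langle f_\A,f_\B\rangle=\pi^2\sum_{\lambda\in\Gamma_\mu\backslash\A,\ |t_\lambda|<1}\varrho_{k,n}(t_\lambda)\vol(Z_{\lambda,\mu})+\iota\,d_{k,n}\vol(Z_\B).
\]
The rational function $\varrho_{k,n}\in\Q(t)$ is given in \eqref{rho}. The constant $d_{k,n}$ depends only on $k$ and $n$, and lies in $\pi\Q$ for even $n$.
\end{theorem}

\begin{corollary}\label{C4}
Let $n$ be even, let $\lambda,\mu$ be multiples of $x,x_0\in V$, and put $D=(x,x)(x_0,x_0)$. Then $\langle f_\A,f_\B\rangle\in\pi^nD^{k/2}\,\F$.
\end{corollary}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item For $n=1$ we have $g_k(\sinh^2r)=2Q_{k-1}(\cosh r)$, with the Legendre function $Q_{k-1}$. Thus Theorems \ref{T2} and \ref{T3} extend Theorem 1.4 and Corollary 1.5 of \cite{BKP}. In the notation of that paper our constant is $2^k\pi b_{k,k-1}$. This agrees with its Theorem 1.4 and Lemma 2.3; the factor $2^k$ is omitted in its Corollary 1.5.
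\item For example, $\varrho_{4,2}(t)=\frac{1+2t^2}{72(1-t^2)^3}$.
\item If no $t_\lambda$ equals $\pm1$, then the constant term in \eqref{def} is a limit.
\end{enumerate}
\end{remarks}

It remains to describe the arithmetic of the period for odd $n\ge3$. Let $\F=\Q$, let $q(x)=(x,x)/2$, and let $L\subset V$ be an even lattice such that $\Gamma$ preserves $L$ and acts trivially on $L'/L$. Fix a primitive $x_0\in L$ with $q(x_0)=-m_0<0$. For $\beta\in L'/L$ and positive $m\in\Z-q(\beta)$ put
\[
f_{m,\beta}(Z):=\sum_{x\in L+\beta,\ q(x)=-m}(x,Z)^{-k},\qquad f_{x_0}(Z):=\sum_{x\in\Gamma x_0}(x,Z)^{-k}.
\]
Let $\kappa:=k-\frac{n-1}2$, and let $\chi_m$ be the quadratic character attached to the square class of $(-1)^{(n+1)/2}2m|L'/L|$. Imitating the Hecke operators in half-integral weight, set
\begin{equation}\label{hecke}
f_{m,\beta}|T_j:=j^{\kappa-1}\sum_{l\mid j}\chi_m(j/l)\,l^\kappa f_{l^2m,l\beta}.
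\end{equation}
For a non-square $D>0$ consider the $\Q$-vector space
\[
\mathcal E_D:=\big\{r_1+r_2\sqrt D\log|\eta|:\ r_1,r_2\in\Q,\ \eta\in\Q(\sqrt D)^\times\big\}.
\]

\begin{theorem}\label{T5}
Let $n\ge3$ be odd. There is an $N\in\N$, depending only on $L$ and $x_0$, with the following property. Suppose that $D=4mm_0$ is not a square. Let $T$ be a rational linear combination of operators $T_j$, with $j$ prime to $N$ and to the numerator of $m$, which annihilates $S_{2\kappa}(\Gamma_0(N))$. Then
\[
\langle f_{m,\beta}|T,f_{x_0}\rangle\in\pi^n\mathcal E_D.
\]
\end{theorem}

For Siegel modular forms of degree two one can take $N=1$. For even $k\ge4$ and a non-square discriminant $d>0$, let
\[
F_{k,d}\begin{pmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{pmatrix}:=\sum_{\substack{a,b,c,a',c'\in\Z\\ b^2-4ac-4a'c'=d}}\big(a\tau_1+b\tau_2+c\tau_3+a'(\tau_2^2-\tau_1\tau_3)+c'\big)^{-k}.
\]
This is a form $f_{d/4,\beta}$ for $\mathrm{Sp}_4(\Z)$, with poles along Humbert surfaces.

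\begin{corollary}\label{C6}
Let $d_1,d_2>0$ be non-square discriminants, with $d_2$ fundamental and $d_1d_2$ not a square. If a rational linear combination $T$ of operators $T_j$ with $\gcd(j,d_1d_2)=1$ annihilates $S_{2k-2}(\SL_2(\Z))$, then $\langle F_{k,d_1}|T,F_{k,d_2}\rangle\in\pi^3\mathcal E_{d_1d_2}$. For $k\in\{4,6,8\}$ one may take $T=1$.
\end{corollary}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The logarithm does occur. For instance, $\langle F_{4,5},F_{4,8}\rangle$ is a non-zero rational multiple of
\begin{equation}\label{ex}
\pi^3\Big(27\sqrt{10}\Big(5\log\frac{\sqrt{10}+1}{\sqrt{10}-1}+6\log\frac{\sqrt{10}+2}{\sqrt{10}-2}\Big)-460\Big).
\end{equation}
\item For $n=1$, averaged algebraicity results of this kind are due to Gross--Kohnen--Zagier \cite{GKZ} and Li \cite{Li1}. Related results in higher dimension concern CM-points \cite{BEY,Li2,BLY}, integrals over all of $X$ \cite{Ku}, and hypersurfaces in real hyperbolic space \cite{AFHI}. We reduce to periods of Parson's modular integrals \cite{Pa}, which were studied by L\"ageler and Schwagenscheidt \cite{LS} following Kohnen and Zagier \cite{KZ}.
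\end{enumerate}
\end{remarks}

Section \ref{S2} collects the geometric and analytic background. Theorems \ref{T1}, \ref{T2}, and \ref{T3} are proved in Sections \ref{S3}, \ref{S4}, and \ref{S5}, respectively. Section \ref{S6} treats Theorem \ref{T5} and Corollary \ref{C6}, and Section \ref{S7} lists what remains open.

\section{Preliminaries}\label{S2}

\subsection{Distributions and the heat operator}
Let $X=\Gamma\backslash G/K$ be as in Theorem \ref{T1}. We view sections of automorphic bundles as $K$-equivariant functions on $\Gamma\backslash G$. Let $\Omega$ be the Casimir operator and $\omega$ its eigenvalue on local holomorphic sections of the given line bundle. We normalize $\Box:=\omega-\Omega$. We use the same formula on the other bundles below, where it differs from $\nabla^*\nabla$ by a constant.

Let $H^\infty$ be the intersection of the domains of all powers of $\Box$. By \cite{Ne}, it consists of the smooth vectors of $L^2(\Gamma\backslash G)$ of the given $K$-type. Its dual $H^{-\infty}$ consists of finite sums of invariant derivatives of $L^2$-functions. The operator $e^{-\eps\Box}$ maps $H^{-\infty}$ to $H^\infty$. It commutes with invariant differential operators and Hecke operators, and tends to the identity on $H^\infty$.

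We use the following standard facts \cite{BGV,CGT}, where $n=\dim_\C X$.
\begin{enumerate}[leftmargin=*,label=(H\arabic*)]
\item If $U,U'\in H^{-\infty}$ have disjoint supports, one of them compact, then $(e^{-\eps\Box}U,U')_X\to0$.
\item On compact sets the heat kernel has an asymptotic expansion $(4\pi\eps)^{-n}e^{-d^2/4\eps}\sum_j\Theta_j\eps^j$, which may be differentiated. The $\Theta_j$ are smooth, are determined by the local geometry, and may be cut off outside a neighborhood of the diagonal.
\item On $G/K$, each derivative of the heat kernel is $O(\eps^{-C}e^{-d^2/C\eps})$ for $0<\eps\le1$ and some $C$. The kernel on $X$ is the sum of its $\Gamma$-translates.
\end{enumerate}

If locally $f=a/F$ with $a,F$ holomorphic, then $[f]:=\lim_{\eta\to0}\mathbf 1_{|F|>\eta}f$. This limit exists, is independent of the presentation, and is linear in $f$ \cite{HL}. Locally, $|F|^{2\zeta}f$ is a holomorphic family of distributions of bounded order for $\re\zeta>-\eta$, for some $\eta>0$. Its value at $\zeta=0$ is $[f]$ (see \cite{At} and \cite[Section 2]{Le}).

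\subsection{Coordinates on the hyperboloid}
In the orthogonal case write $V_\R=\C\times\R^n$, with $(x,x)=|w|^2-|y|^2$ for $x=(w,y)$ and $w=w_1+iw_2$. Take $K=\SO(2)\times\SO(n)$. On $\mathcal H:=\{x:(x,x)=-1\}$ put
\[
u:=|w|^2,\qquad v:=|y|^2=1+u.
\]
A function $\psi$ on $\mathcal H$ gives a function $\psi_\lambda(\mathbf g):=\psi(\mathbf g^{-1}\lambda)$ on $G$. In this way $f_\A$ and $G_\A$ are the sums over $\A$ attached to $w^{-k}$ and $y^\sigma g_k(u)$. Let $\delta$ be the Dirac measure at $w=0$, and let $\delta_\A$ be the sum attached to $y^\sigma\delta$.

Invariant derivatives on $G$ correspond to linear vector fields on $\mathcal H$. We normalize the metric on $\D$ so that the boosts $w_i\partial_{y_a}+y_a\partial_{w_i}$ are orthonormal. Then $u_\lambda=\sinh^2d(\cdot,\D_\lambda)$, and $\delta_\lambda$ is the Riemannian measure of $\D_\lambda$. The invariant measure on $\mathcal H$ is $v^{n/2-1}d^2w$ times the probability measure in $y/|y|$. Hence
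\begin{equation}\label{int}
\int_{\Gamma_\lambda\backslash\D}h(u_\lambda)=\pi\vol(Z_\A)\int_0^\infty h(u)v^{\frac n2-1}du.
\end{equation}
The K\"ahler form is $2\pi$ times the Chern form of the bundle of weight one. So by \cite{Mu},
\begin{equation}\label{vol}
\vol(Z_\A)\in\pi^{n-1}\Q,\qquad\vol(Z_{\lambda,\mu})\in\pi^{n-2}\Q.
\end{equation}

The operator $\Omega$ is the sum of the squares of the boosts minus the sum of the squares of the coordinate rotations. Put
\[
x_j:=j(j-n),\qquad\theta:=\tfrac n2-1+\sigma
\]
(in Sections \ref{S2}, \ref{S4}, and \ref{S5} the symbol $x_j$ always has this meaning). A direct computation gives $\omega=x_k$ in weight $k$, and $\Omega(y^\sigma h(u))=y^\sigma\Omega_\sigma h(u)$ with
\begin{equation}\label{rad}
\Omega_\sigma h:=4v^{-\theta}\big(v^{\theta+1}uh'\big)'+\sigma(n+1)h.
\end{equation}
The equation $\Omega_\sigma h=x_kh$ is hypergeometric, and $g_k$ is its solution that decays like $v^{-\alpha}$. By 15.8.10 of \cite{NIST}, $g_k(u)=-a(u)\log u+b(u)$ near $0$, with $a,b$ analytic and $a(0)=1$. Therefore
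\begin{equation}\label{green}
\Box(y^\sigma g_k)=4\pi y^\sigma\delta.
\end{equation}

\subsection{Behavior at the boundary}
Put $\Xi_\A(\mathbf g):=\sum_{\lambda\in\A}v(\mathbf g^{-1}\lambda)^{-k/2}$.

\begin{lemma}\label{L2}
We have $\Xi_\A\in L^2(\Gamma\backslash G)$, $G_\A,\delta_\A\in H^{-\infty}$, and $\int_{Z_\B}\Xi_\A<\infty$. If $\Phi\in H^\infty$ has the $K$-type of $\delta_\B$ and is integrable over $Z_\B$, then $(\Phi,\delta_\B)_X=\int_{Z_\B}\Phi\cdot y_\mu^\sigma$.
\end{lemma}

\begin{proof}
We first show that $N_C(\mathbf g):=\#\{\lambda\in\A:v(\mathbf g^{-1}\lambda)\le C\}$ is square-integrable for every $C$. If $V\cap\lambda^\perp$ is anisotropic, then $Z_\A$ is compact, so $N_C$ is bounded with compact support.

Otherwise $\F=\Q$ and $n\ge3$, and we cover $\Gamma\backslash G$ by finitely many Siegel sets \cite{Bor}. The torus of such a set multiplies rational isotropic vectors $e_1,e_2$ by $a_1\gg a_2\gg1$. (Omit $e_2$ and $a_2$ if the Witt index is one.) The Haar measure contributes $a_1^{-n}a_2^{2-n}d^\times a_1d^\times a_2$. The vectors counted by $N_C$ lie in a fixed lattice. Their $e_i$-coordinates are $O(a_i)$, they satisfy $(\lambda,e_i)=O(a_i^{-1})$, and their other coordinates are bounded. Hence $N_C\ll a_1a_2$, and
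\[
\int N_C^2\ll\iint_{a_1\gg a_2\gg1}a_1^{2-n}a_2^{4-n}d^\times a_1d^\times a_2\ll\int_{a_2\gg1}a_2^{6-2n}d^\times a_2.
\]
This is finite for $n\ge4$. For $n=3$, the parameter $a_2$ is bounded on the support of $N_C$. Indeed, large $a_2$ forces $\lambda\perp e_1,e_2$, which is excluded. So the integral is finite in this case as well.

Now let $s\in\N_0$, and let $b_s$ be the boost of length $s$ in the $(w_1,y_n)$-plane. Suppose that $x\in\mathcal H$ satisfies $\cosh s\le|y|\le\cosh(s+1)$. If $\mathbf k\in K$ rotates $w$ and $y$ to within the angle $e^{-s}$ of the positive $w_1$- and $y_n$-axes, then $v(b_s^{-1}\mathbf kx)\le C$ with $C$ absolute. (For $n=1$, replace $x$ by $-x$ if necessary.) These $\mathbf k$ have measure $\gg e^{-ns}$. Thus
\[
\Xi_\A(\mathbf g)\ll\sum_{s\ge0}e^{(n-k)s}\int_KN_C(\mathbf g\mathbf k^{-1}b_s)\,d\mathbf k,
\]
and Minkowski's inequality gives $\Xi_\A\in L^2$.

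Right translation by a bounded element changes $\Xi_\A$ by a bounded factor. This has three consequences. The series converges locally uniformly. For $\varphi\in C_c(G)$, both $G_\A*\varphi$ and $\delta_\A*\varphi$ are $O(\Xi_\A)$. Finally, $\int_{Z_\B}\Xi_\A\ll\int_X\Xi_\A\Xi_\B<\infty$. The Dirac measure on $G$ is a finite sum of invariant derivatives of functions in $C_c(G)$, so $G_\A,\delta_\A\in H^{-\infty}$.

The last assertion is clear for compactly supported $\Phi$. In general, multiply $\Phi$ by an exhausting sequence of cutoff functions whose invariant derivatives are uniformly bounded.
\end{proof}

\section{The regularization and the proof of Theorem \ref{T1}}\label{S3}

The local input is obtained by Atiyah's method \cite{At}.

\begin{lemma}\label{L3}
Let $F_1,F_2\ne0$ be holomorphic on a ball $B\subset\C^n$, and put $U=[1/F_1]\otimes\overline{[1/F_2]}$. Let $\rho\ge0$ be a non-zero real-analytic function on $B\times B$, and let $\varphi\in C_c^\infty(B\times B)$. Then $U(\varphi e^{-\rho/\eps})$ has a constant term.
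\end{lemma}

\begin{proof}
Put $F(z,z')=F_1(z)\overline{F_2(z')}$ and
\[
I(\zeta,s):=\int\varphi\,\overline F\,|F|^{2\zeta-2}\rho^s.
\]
After resolving the singularities of $|F|^2\rho$, this is a finite sum of integrals
\[
\int_{\xi_i>0}\xi^{(\zeta-1)a+sb}\eta_1^\zeta\eta_2^s\,\widetilde\varphi\,d\xi.
\]
Here $a,b$ are multi-indices, $\eta_1,\eta_2$ are positive analytic functions, and $\widetilde\varphi$ is a test function. Repeated integration by parts gives $I=I_0/P$ for $\re\zeta,\re s>-1$. The denominator $P$ is a product of affine linear forms with integer coefficients. The numerator $I_0$ is holomorphic and of polynomial growth in $\operatorname{Im}s$, locally uniformly in $\zeta$ and $\re s$.

Let $I(s)$ be the constant Laurent coefficient of $I(\zeta,s)$ at $\zeta=0$. It is a combination of finitely many $\partial_\zeta^jI_0(0,s)$ with rational functions as coefficients. So it is meromorphic for $\re s>-1$, with finitely many poles, all rational, and with polynomial growth in vertical strips.

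Let $J$ bound the order of the distributions $|F|^{2\zeta}/F$ near the support of $\varphi$. For $\re s>J$ we have $\rho^s\in C^J$, and hence $I(s)=U(\varphi\rho^s)$. The Mellin--Barnes formula for the exponential function now gives
\[
U(\varphi e^{-\rho/\eps})=\sum_{j=0}^J\frac{U(\varphi\rho^j)}{j!(-\eps)^j}+\frac1{2\pi i}\int_{\re s=J+\frac12}\Gamma(-s)I(s)\eps^{-s}ds.
\]
Moving the contour slightly to the left of $\re s=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (2) holds for each $\eps$, since $f\mapsto[f]$ is linear and commutes with Hecke operators, and $e^{-\eps\Box}$ is self-adjoint.

For (1) we may thus assume that $g$ has compact polar divisor. Choose $\chi\in C_c^\infty(X)$ equal to $1$ near it. Then $U:=(1-\chi)g$ lies in $H^{-\infty}$, and $\Box U\in C_c^\infty$. For every $j$ we therefore have $U=(1+\Box)^{-j}(U+\varphi_j)$ with $\varphi_j\in C_c^\infty$. Hence $U\in H^\infty$, and $(e^{-\eps\Box}[f],U)_X$ has a limit.

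Choose $\chi'\in C_c^\infty(X)$ equal to $1$ near the support of $\chi$. By (H1), it remains to treat $(e^{-\eps\Box}\chi'[f],\chi[g])_X$. This is a compactly supported distribution applied to the heat kernel. Up to $o(1)$, we may replace the kernel by finitely many terms of (H2). Since $d^2$ is real-analytic near the diagonal, a partition of unity and Lemma \ref{L3} prove (1).

For (3), a holomorphic $f\in\mathbb S$ satisfies $\Box f=0$. So it lies in $L^2$ and is fixed by $e^{-\eps\Box}$.

On a curve, write each of $f$ and $g$ as an element of $H^\infty$ plus the principal parts of its elliptic expansions, multiplied by small radial cutoff functions. The terms of \eqref{def} that involve an element of $H^\infty$ tend to the corresponding principal values. The terms coming from two different poles tend to $0$ by (H1). Petersson's integral exists exactly if at no point do the two principal parts share an exponent \cite[Satz 1a]{Pe}. In that case they involve different characters of the rotation group of the point. Hence their principal value pairing vanishes, and so does their heat pairing on the upper half-plane. By (H2), the latter differs from the pairing on $X$ by $o(1)$.
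\end{proof}

\section{Raising operators and the proof of Theorem \ref{T2}}\label{S4}

The vector fields $X_a:=\overline w\partial_{y_a}+2y_a\partial_w$ are complex combinations of boosts, and the $\overline X_a$ annihilate holomorphic forms. We let $R$ act alternately as a gradient and as a divergence:
\[
R\psi:=(X_a\psi)_a\quad\text{for scalar }\psi,\qquad R\psi:=\sum_aX_a\psi_a\quad\text{for }\psi=(\psi_a)_a.
\]
The adjoint $R^*$ is given by the same formulas with $-\overline X_a$ in place of $X_a$. Each application of $R$ raises the weight by one. Second-order raising operators such as $R^2$ were studied by Zemel \cite{Ze2}. Since $X_a\overline w=0$ and $X_av=2\overline wy_a$, we have
\begin{equation}\label{raise}
R(\overline w^jh)=2\overline w^{j+1}y\,h',\qquad R(\overline w^jy\,h)=2\overline w^{j+1}v^{1-\frac n2}\big(v^{\frac n2}h\big)'
\end{equation}
for $h=h(u)$.

\begin{lemma}\label{L41}
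As distributions, $R^k(y^\sigma g_k)=(-2)^k(k-1)!\,[w^{-k}]$.
\end{lemma}

\begin{proof}
Iterating \eqref{raise} gives $R^k(y^\sigma v^{-s})=(-2)^k(s)_{k-\alpha}(s-\theta)_\alpha\,\overline w^kv^{\alpha-k-s}$, with Pochhammer symbols. Apply this to
\begin{equation}\label{series}
g_k=\sum_{j\ge0}\frac{\Gamma(\alpha+j)\Gamma(\alpha'+j)}{\Gamma(\alpha+\alpha'+j)\,j!}v^{-\alpha-j},
\end{equation}
and note that $\alpha-\theta=\alpha'$. For $w\ne0$ the result is
\[
(-2)^k\overline w^k\sum_{j\ge0}\frac{\Gamma(k+j)}{j!}v^{-k-j}=(-2)^k(k-1)!\,\overline w^ku^{-k}=(-2)^k(k-1)!\,w^{-k}.
\]
The operator $R$ does not involve $\partial_{\overline w}$. Hence $R^k(y^\sigma g_k)$ is a combination of $1$, $\log|w|$, and finitely many $[w^{-j}]$, with smooth coefficients. Such a distribution is the principal value of its restriction to $w\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Summing Lemma \ref{L41} over $\A$ gives $R^kG_\A=(-2)^k(k-1)![f_\A]$. So $f_\A\in\mathbb S$ by Lemma \ref{L2}. Since $R^*$ commutes with $e^{-\eps\Box}$, the asserted identity holds for each $\eps$ before taking constant terms. For the last statement, multiply $G_\A$ by a cutoff function equal to $1$ near the poles of $f$, and use (H1).
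\end{proof}

We next compute $\mathscr P_{f_\A}$. Define
\[
p(x):=\prod_{\substack{|j|\le k-2\\ j\equiv k\ (\mathrm{mod}\ 2)}}(x-x_j),\qquad c_k:=\frac{(-1)^{k-1}\pi}{4^{k-1}(k-1)!^2}.
\]
Since $x_k-x_j=(k-j)(k+j-n)$, we have
\begin{equation}\label{parity}
c_k\,p(x_k)=\pi\binom{\frac n2-1}{k-1}.
\end{equation}
As $k>n$, this vanishes exactly when $n$ is even.

\begin{lemma}\label{L42}
We have $(R^*)^k[w^{-k}]=-\dfrac{\pi}{2^{k-2}(k-1)!}\,p(\Omega)(y^\sigma\delta)$.
\end{lemma}

\begin{proof}
The left side is $y^\sigma$ times a rotation-invariant distribution in $w$ supported at $0$. By \eqref{rad}, it thus equals $P(\Omega)(y^\sigma\delta)$ for a polynomial $P$. For real $s$ and $x=s(s-n)$, the function
\[
\phi:=y^\sigma{}_2F_1\big(\tfrac{s+\sigma}2,\tfrac{n-s+\sigma}2;1;-u\big)
\]
satisfies $\Omega\phi=x\phi$. Pairing with $\phi$ on $\mathcal H$ gives $P(x)=(R^*[w^{-k}],R^{k-1}\phi)_{\mathcal H}$.

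Let $\sigma_i\in\{0,1\}$ be congruent to $k-i$. By \eqref{raise} and the differentiation formulas 15.5.1 and 15.5.6 of \cite{NIST}, induction gives
\[
R^i\phi=C_i\,\overline w^iy^{\sigma_i}{}_2F_1\big(\tfrac{s+i+\sigma_i}2,\tfrac{n-s+i+\sigma_i}2;i+1;-u\big),\qquad
C_{i+1}=\frac{C_i}{2(i+1)}\begin{cases}x-x_{-i}&\text{if }\sigma_i=0,\\ x-x_{i+1}&\text{if }\sigma_i=1.\end{cases}
\]
Thus $R^{k-1}\phi=\overline w^{k-1}y\,h(u)$, where $h(0)=p(x)/(2^{k-1}(k-1)!)$. Finally, $R^*[w^{-k}]=-2y\,\partial_{\overline w}[w^{-k}]$ and $w^{k-1}\partial_{\overline w}[w^{-k}]=\pi\delta$. Hence $P(x)=-2\pi h(0)$.
\end{proof}

\section{Orbital integrals and the proofs of Theorem \ref{T3} and Corollary \ref{C4}}\label{S5}

\subsection{The heat flow of a special divisor}
By $\SO(2)\times\mathrm O(n)$-symmetry, the heat flow of $(y^\sigma\delta)_\lambda$ on $\D$ has the form $(y^\sigma h_\eps(u))_\lambda$. It satisfies $\Omega_\sigma h_\eps=(\partial_\eps+x_k)h_\eps$. Write $u=\sinh^2r$. Integrating (H3) over $\D_\lambda$ shows that $h_\eps$ and each of its derivatives are $O(\eps^{-C}e^{-r^2/C\eps})$. Integrating (H2) by Laplace's method gives, for small $r$, a differentiable expansion
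\begin{equation}\label{heat}
h_\eps(u)\sim\frac{e^{-r^2/4\eps}}{4\pi\eps}\sum_{j\ge0}a_j(r)\eps^j,\qquad a_0(0)=1,
\end{equation}
with smooth even functions $a_j$. Put $a_{-1}=0$ and $b(r)=\coth r-\frac1r+(2\theta+1)\tanh r$. The heat equation becomes
\[
ra_j'+\big(j+\tfrac12rb(r)\big)a_j=(\Omega_\sigma-x_k)a_{j-1}.
\]
This recursion shows that all $a_j$ have rational Taylor coefficients.

By \eqref{green}, the heat flow of $y^\sigma g_k$ is $y^\sigma g_{k,\eps}$, where
\[
g_{k,\eps}=g_k-4\pi\int_0^\eps h_\tau\,d\tau.
\]
This function is smooth on $[0,\infty)$, and its $j$th derivative is $O(v^{-\alpha-j})$. By (H3) and Lemma \ref{L2}, the heat flows of $\delta_\A$ and $G_\A$ on $X$ are obtained by summing over $\A$.

Write $p(x)=p(x_k)+(x-x_k)p_1(x)$ and set
\begin{equation}\label{W}
W_\eps:=p(\Omega_\sigma)g_{k,\eps}=p(x_k)g_{k,\eps}-4\pi p_1(\Omega_\sigma)h_\eps.
\end{equation}
On $\D_\mu$ we have $y_\lambda\cdot y_\mu=t_\lambda$, and in particular $t_\lambda^2\le1+u_\lambda$. Lemmas \ref{L2}, \ref{L41}, and \ref{L42} now give
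\begin{equation}\label{master}
\big(e^{-\eps\Box}[f_\A],[f_\B]\big)_X=c_k\big(p(\Omega)e^{-\eps\Box}G_\A,\delta_\B\big)_X=c_k\int_{Z_\B}\sum_{\lambda\in\A}t_\lambda^\sigma W_\eps(u_\lambda).
\end{equation}
For fixed $\eps$ the sum is dominated by a multiple of $\Xi_\A$, so the right side converges absolutely.

\subsection{Orbital integrals}
The numbers $t_\lambda$ form a closed discrete subset of $\R$. Indeed, up to a fixed factor they lie in a fractional ideal of $\F$, and their other conjugates are bounded by the Cauchy--Schwarz inequality. For each $t\ne\pm1$, the $\lambda$ with $t_\lambda=t$ form finitely many $\Gamma_\mu$-orbits \cite{Bor}.

\begin{lemma}\label{L5}
Let $n\ge2$. For each $t$ there is a constant $\mathcal N(t)\ge0$ such that, for all measurable $h\ge0$,
\[
\int_{Z_\B}\sum_{\substack{\lambda\in\A\setminus\{\pm\mu\}\\ t_\lambda=t}}h(u_\lambda)=\mathcal N(t)\int_{\max(0,t^2-1)}^\infty h(u)(u+1-t^2)^{\frac{n-3}2}du.
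\]
For $|t|<1$ we have $\mathcal N(t)=\pi(1-t^2)^{\frac{1-n}2}\sum\vol(Z_{\lambda,\mu})$, summed over $\lambda\in\Gamma_\mu\backslash\A$ with $t_\lambda=t$.
\end{lemma}

\begin{proof}
Choose coordinates in which $\mu$ is the last basis vector. Then $\lambda-t\mu$ is a non-zero point of the quadric
\[
\{(w,y')\in\C\times\R^{n-1}:|y'|^2=|w|^2+1-t^2\}.
\]
Summing over $\lambda$ and integrating over $\Gamma_\mu\backslash G_\mu$ defines a $G_\mu$-invariant measure on this quadric with the origin removed. It is locally finite by Lemma \ref{L2}. On each of the finitely many orbits it is a multiple of the Leray measure, whose image under $u=|w|^2$ is proportional to $|y'|^{n-3}du$. This proves the first claim.

For $|t|<1$ put $\lambda'=(\lambda-t\mu)/\sqrt{1-t^2}$. Then $u_\lambda=(1-t^2)u_{\lambda'}$ on $\D_\mu$. Now unfold and apply \eqref{int} in dimension $n-1$.
\end{proof}

We also need the transpose of $\Omega_\sigma$ with respect to $du$. By \eqref{rad}, it satisfies
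\begin{equation}\label{transpose}
{}^t\Omega_\sigma(u^i)=x_{2i+2-\sigma}\,u^i+4i^2u^{i-1}.
\end{equation}
Integration by parts produces no boundary term at $u=0$ for smooth functions.

\begin{proof}[Proof of Theorem \ref{T3}]
We split the sum in \eqref{master} according to $t=t_\lambda$.

\emph{The terms with $|t|>1$.} Here $u_\lambda\ge t^2-1\ge u_0$ for a fixed $u_0>0$. For $u\ge u_0$, the Gaussian bounds give $W_\eps=p(x_k)g_k+o(1)v^{-\alpha}$ uniformly as $\eps\to0$. By Lemma \ref{L2} and \eqref{parity}, the contribution of these terms tends to
\[
\pi\binom{\frac n2-1}{k-1}\int_{Z_\B}G_\A^{\rm reg}.
\]
This is zero for even $n$.

\emph{The terms $\lambda=\pm\mu$.} They contribute $\iota\,c_kW_\eps(0)\vol(Z_\B)$. We have $g_{k,\eps}(0)=g_{k,1}(0)+4\pi\int_\eps^1h_\tau(0)d\tau$ and $p_1(\Omega_\sigma)h_\eps=p_1(x_k+\partial_\eps)h_\eps$. So by \eqref{heat} and \eqref{W}, the constant
\[
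d_{k,n}:=c_k\CT_{\eps=0}W_\eps(0)
\]
exists. For even $n$ it equals $-c_k\sum_jp_1^{(j)}(x_k)a_{j+1}(0)\in\pi\Q$.

For $n=1$ there are no further terms. For $n\ge2$, each of the finitely many values $t\in[-1,1]$ contributes
\begin{equation}\label{orb}
c_k\,\mathcal N(t)\,t^\sigma\int_0^\infty W_\eps(u)(u+1-t^2)^{\frac{n-3}2}du.
\end{equation}

\emph{The remaining terms for odd $n$.} Now $(u+1-t^2)^{(n-3)/2}$ is a polynomial. We may move $p(\Omega_\sigma)$ onto it, since the boundary terms at infinity are $O(v^{(n-1)/2-\alpha})$. By \eqref{transpose}, the operator ${}^t\Omega_\sigma$ on polynomials of degree at most $\frac{n-3}2$ has characteristic polynomial
\[
\prod_{i=0}^{(n-3)/2}(x-x_{2i+2-\sigma}).
\]
This divides $p$, because $n-1-\sigma\le k-2$. Hence \eqref{orb} vanishes for every $\eps$.

\emph{The remaining terms for even $n$.} Here $W_\eps=-4\pi p_1(\Omega_\sigma)h_\eps$. First let $t=\pm1$. By \eqref{heat}, the integral $\int_0^\infty h_\eps u^{(n-3)/2}du$ has a differentiable expansion in the powers $\eps^{j+(n-3)/2}$. None of these exponents is an integer, and this persists after applying $p_1(x_k+\partial_\eps)$. So \eqref{orb} has constant term $0$.

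Now let $|t|<1$. We move $p_1(\Omega_\sigma)$ to the second factor, and use that $\pi h_\eps\,du$ tends to the Dirac measure at $0$. Define $\gamma_i\in\Z$ by
\[
p_1(x)=\sum_{i=0}^{k-2}\gamma_i\prod_{l=1}^i(x-x_{2l-\sigma}).
\]
By \eqref{transpose}, applying $\prod_{l=1}^i({}^t\Omega_\sigma-x_{2l-\sigma})$ and evaluating at $0$ gives $4^ii!^2$ times the $i$th Taylor coefficient. Together with Lemma \ref{L5}, this shows that \eqref{orb} tends to $\pi^2\varrho_{k,n}(t)\sum\vol(Z_{\lambda,\mu})$, where
\begin{equation}\label{rho}
\varrho_{k,n}(t):=\frac{(-1)^kt^\sigma}{4^{k-2}(k-1)!^2}\sum_{i=0}^{k-2}\binom{\frac{n-3}2}{i}\frac{4^i\,i!^2\,\gamma_i}{(1-t^2)^{i+1}}.
\end{equation}
Adding all contributions proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
We have $t_\lambda\in\sqrt D\,\F$, so $\varrho_{k,n}(t_\lambda)\in D^{k/2}\F$. If $\iota\ne0$, then $D$ is a square in $\F$. The claim now follows from Theorem \ref{T3} and \eqref{vol}.
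\end{proof}

\section{Modular symbols and the proofs of Theorem \ref{T5} and Corollary \ref{C6}}\label{S6}

In this section $n=2\nu+1\ge3$, so that $\kappa=k-\nu$. We put $\ell:=k-2\nu\ge2$ and $\chi:=\chi_{m_0}$. We take $\mu=x_0/\sqrt{2m_0}$, and let $\A$ be the finite union of orbits formed by the vectors $x/\sqrt{2m}$ occurring in $f_{m,\beta}$. The values of $t_\lambda$ have the form $b/\sqrt D$ with $b\in\Z$. Since $D$ is not a square, Theorem \ref{T3} and Lemma \ref{L5} give
\begin{equation}\label{sumb}
\langle f_{m,\beta},f_{x_0}\rangle=\frac{\pi}{D^{k/2}}\binom{\frac n2-1}{k-1}\sum_{b^2>D}\mathcal N\Big(\frac b{\sqrt D}\Big)J\Big(\frac b{\sqrt D}\Big),
\end{equation}
where $J(t):=t^\sigma\int_{t^2}^\infty g_k(v-1)(v-t^2)^{\nu-1}dv$.

\subsection{Reduction to binary quadratic forms}

\begin{lemma}\label{L61}
Let $Q=[a,b,c]$ have discriminant $\Delta>0$, and let $a,c>0$. Then
\[
\int_0^{i\infty}\frac{z^{k-1}dz}{Q(z,1)^\kappa}=\frac{\Gamma(k)}{4^\nu\Gamma(\kappa)\Gamma(\nu)}\,a^{-\nu}\Delta^{-\frac\ell2}J\Big(\frac b{\sqrt\Delta}\Big).
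\]
\end{lemma}

\begin{proof}
Integrating \eqref{series} termwise and using the duplication formula gives
\[
J(t)=2\sqrt\pi\,\Gamma(\nu)\sum_{j\ge0}\frac{\Gamma(\ell+2j)}{\Gamma(\kappa+\frac12+j)\,j!}(2t)^{-\ell-2j}.
\]
If $b>0$, rotate the path to the positive real axis and put $z=s/2a$. The integral becomes
\[
2^\ell a^{-\nu}\int_0^\infty\frac{s^{k-1}ds}{((s+b)^2-\Delta)^\kappa}=2^\ell a^{-\nu}\sum_{j\ge0}\frac{(\kappa)_j\Gamma(k)\Gamma(\ell+2j)}{j!\,\Gamma(2\kappa+2j)}\Delta^jb^{-\ell-2j}.
\]
A second application of the duplication formula gives the claim. If $b<0$, rotate to the negative axis; both sides are multiplied by $(-1)^k$.
\end{proof}

Let $\Lambda=L\cap x_0^\perp$, a lattice of signature $(2,2\nu)$. Let $M_1$ be a common multiple of the levels of $L$ and $\Lambda$. Put $M:=m_0M_1^2$ and $\Delta:=4Mm=M_1^2D$.

\begin{lemma}\label{L62}
There are functions $\phi_\beta:(\Z/2M\Z)^3\to\Q$, independent of $m$, with the following properties. They vanish unless $M_1$ divides the middle argument. For $l$ prime to $2M$,
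\begin{equation}\label{equiv}
\phi_\beta([la,b,l^{-1}c])=\chi(l)\phi_\beta([a,b,c])=\phi_{l\beta}([la,lb,lc]).
\end{equation}
For $b^2>D$,
\[
\mathcal N\Big(\frac b{\sqrt D}\Big)=\pi^{n-1}m^\nu\sum_{\substack{a,c>0\\ M_1^2b^2-4ac=\Delta}}\phi_\beta([a,M_1b,c])\,a^{-\nu}.
\]
\end{lemma}

\begin{proof}
Suppose that some $x\in L+\beta$ has $(x,x_0)=-b$. All such vectors are of the form $\xi+\frac b{2m_0}x_0$, where $\xi$ runs through a coset $\gamma=\gamma(b,\beta)\in\Lambda'/\Lambda$. This coset and its existence depend only on $\beta$ and on $b$ modulo $2m_0$. We have $\gamma(lb,l\beta)=l\gamma(b,\beta)$ for $l$ prime to $2M$. The condition $q(x)=-m$ becomes $q(\xi)=r:=(b^2-D)/4m_0$.

We use Siegel's mass formula \cite{Si} in the following form (see also \cite{BR}). For $\Phi\ge0$ on the real quadric $q=r$, the mean of
\[
\sum_{\xi\in\Lambda+\gamma,\ q(\xi)=r}\Phi(\mathbf g^{-1}\xi)
\]
over $\mathbf g\in\Gamma_\mu\backslash G_\mu$ equals $\mathfrak S\int\Phi\,d\xi/dq$. Here $d\xi$ gives $\Lambda$ covolume one, and $\mathfrak S$ is the product of the local densities. No average over a genus is needed, by strong approximation, because $\Lambda$ is indefinite of rank at least four and the quadric is connected. Computing $d\xi/dq$ in polar coordinates gives
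\begin{equation}\label{siegel}
\mathcal N\Big(\frac b{\sqrt D}\Big)=\vol(Z_\B)\frac{2\pi^{\nu+1}(2m)^\nu}{\Gamma(\nu)\sqrt{|\Lambda'/\Lambda|}}\,\mathfrak S.
\end{equation}
The local densities are rational, and almost all of them equal $1-\chi(p)p^{-\nu-1}$. Since $\chi(-1)=(-1)^{\nu+1}$, we have $L(\nu+1,\chi)\in\pi^{\nu+1}\sqrt{|\Lambda'/\Lambda|}\,\Q^\times$. By \eqref{vol}, the quantity \eqref{siegel} therefore lies in $\pi^{n-1}\Q$.

With $\mathbf e(x)=e^{2\pi ix}$, the product $\mathfrak S$ is the singular series
\[
\mathfrak S=\sum_{a\ge1}a^{-2\nu-2}\sum_{h\in(\Z/a\Z)^\times}\ \sum_{\xi\in\gamma+\Lambda/a\Lambda}\mathbf e\Big(\frac{h(q(\xi)-r)}a\Big).
\]
We treat it like a Fourier coefficient of an Eisenstein series. The Weil representation $\rho$ of $\Lambda$, with basis $\mathfrak e_\gamma$, factors through $\SL_2(\Z/M\Z)$. Let $\omega_\gamma(h,a)$ be the coefficient of $\mathfrak e_\gamma$ in $\rho\left(\begin{smallmatrix}h&*\\a&*\end{smallmatrix}\right)\mathfrak e_0$, and put $\omega_\gamma(h,a)=0$ if $\gcd(h,a,M)>1$. By Shintani's formula \cite[Proposition 1.6]{Sh}, for coprime $h$ and $a>0$, the sum $\sum_\xi\mathbf e(hq(\xi)/a)$ is a fixed multiple of $a^{\nu+1}\omega_\gamma(h,a)$. Moreover, $\rho(\operatorname{diag}(l^{-1},l))\mathfrak e_\gamma=\chi(l)\mathfrak e_{l\gamma}$ by \cite{Mc}. Hence
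\begin{equation}\label{omega}
\omega_\gamma(lh,la)=\chi(l)\omega_\gamma(h,a)=\omega_{l\gamma}(l^{-1}h,la).
\end{equation}

By the first identity, multiplying $\mathfrak S$ by $\sum_{\gcd(l,M)=1}\chi(l)l^{-\nu-1}$ removes the condition $\gcd(h,a)=1$. So $\mathfrak S$ is a fixed multiple of
\[
\sum_{a\ge1}a^{-\nu-1}\sum_{h\bmod aM}\omega_\gamma(h,a)\,\mathbf e\Big(-\frac{hr}a\Big)=\sum_{\substack{a,c>0\\ ac=Mr}}a^{-\nu}\sum_{h\bmod M}\omega_\gamma(h,a)\,\mathbf e\Big(-\frac{hc}M\Big).
\]
The equation $ac=Mr$ is equivalent to $M_1^2b^2-4ac=\Delta$. Let $\phi_\beta([a,M_1b,c])$ be the appropriate fixed multiple of the last inner sum, or $0$ if $\gamma(b,\beta)$ does not exist. Then \eqref{equiv} follows from \eqref{omega}.

This proves the lemma with complex-valued $\phi_\beta$. Since \eqref{siegel} lies in $\pi^{n-1}\Q$, we may compose all $\phi_\beta$ with one $\Q$-linear projection $\C\to\Q$.
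\end{proof}

The number $D^{-k/2}m^\nu\Delta^{\ell/2}=M_1^\ell(4m_0)^{-\nu}$ is rational and independent of $m$. So \eqref{sumb} and the last two lemmas give a constant $C\in\Q^\times$, independent of $m$ and $\beta$, with
\begin{equation}\label{period}
\langle f_{m,\beta},f_{x_0}\rangle=C\pi^n\sum_{\substack{Q=[a,b,c],\ a,c>0\\ b^2-4ac=\Delta}}\phi_\beta(Q)\int_0^{i\infty}\frac{z^{k-1}dz}{Q(z,1)^\kappa}.
\end{equation}
The sum and the integral may be interchanged. Indeed, $|Q(iy,1)|\ge ay^2+c$, so the integral of the absolute value is $O(a^{-\nu}(ac)^{-\ell/2})$. This is summable, since $ac\asymp b^2$ and $\ell\ge2$.

\subsection{Proof of Theorem \ref{T5}}
A matrix $g\in\mathrm{GL}_2^+(\Q)$ acts on rational forms of discriminant $\Delta$ by $Q|g:=\det(g)^{-1}Q\circ g$. It acts on functions by $(\phi|g)(Q|g):=\phi(Q)$. Consider bounded $\Q$-valued functions $\phi$ which are supported on forms with bounded denominators and are invariant under some congruence subgroup. For a cusp $s$ define the Parson series
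\[
P_{\phi,s}(z):=\sum_{Q(s)>0}\phi(Q)\,Q(z,1)^{-\kappa}.
\]
Then $P_{\phi,s}|_{2\kappa}g=P_{\phi|g,g^{-1}s}$, where the slash operator includes the factor $\det(g)^\kappa$.

Since $\Delta$ is not a square, no $Q$ vanishes at a cusp. Only finitely many forms in the support of $\phi$ have opposite signs at two given cusps; for $0$ and $\infty$ this is the condition $ac<0$. So $P_{\phi,s}-P_{\phi,s'}$ is a finite rational combination of the functions $Q(z,1)^{-\kappa}$. The function $P_{\phi,\infty}$ is periodic and tends to $0$ at $i\infty$, so it decays exponentially. Therefore $\int_{s_1}^{s_2}P_{\phi,s}(z)A(z)dz$ converges for all cusps $s,s_1,s_2$ and all $A\in\Q[z]$ of degree at most $2\kappa-2$.

The function $A(z)Q(z,1)^{-\kappa}$ is the derivative of an element of $\Q(z)$ without poles at the cusps, plus a rational multiple of $Q(z,1)^{-1}$. Hence the real part of its integral between two cusps lies in $\mathcal E_D$. It follows that
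\[
\Psi_\phi\big(A\otimes\{s_1,s_2\}\big):=\re\int_{s_1}^{s_2}P_{\phi,s}(z)A(z)\,dz\ \in\ \R/\mathcal E_D
\]
is independent of $s$. So $\phi\mapsto\Psi_\phi$ is $\mathrm{GL}_2^+(\Q)$-equivariant.

Now let $\phi$ be the restriction of $\phi_\beta$ to the integral forms of discriminant $\Delta$. Put $\mathfrak s:=z^{k-1}\otimes\{0,\infty\}$. The terms of \eqref{period} are real, and only finitely many forms have $a>0>c$. Thus
\begin{equation}\label{symbol}
C^{-1}\pi^{-n}\langle f_{m,\beta},f_{x_0}\rangle\equiv\Psi_\phi(\mathfrak s)\pmod{\mathcal E_D}.
\end{equation}

Extend $\phi_\beta$ by periodicity to forms with denominators prime to $2M$. If an integral matrix $g$ is diagonal and invertible modulo $2M$, then \eqref{equiv} gives
\begin{equation}\label{inv}
\phi_\beta(Q|g)=\chi(\det g)\phi_\beta(Q).
\end{equation}
In particular, $\phi$ is invariant under the group $\Gamma'\subset\SL_2(\Z)$ of matrices that are diagonal modulo $2M$. This group is conjugate to $\Gamma_0(N)$ with $N:=4M^2$. Under the conjugation, $T_j$ becomes $j^{\kappa-1}\sum_g|_{2\kappa}g$. Here $g$ runs modulo $\Gamma'$ over the integral matrices of determinant $j$ that are diagonal modulo $2M$.

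We compute $\phi|T_j:=j^{\kappa-1}\sum_g\phi|g$ for $j$ prime to $2M\Delta$. The number of $g$ for which $Q|g^{-1}$ is integral is the number of sublattices of index $j$ in $\Z^2$ on which $Q$ takes values in $j\Z$. It is zero unless the denominator $l_0$ of $Q$ divides $j$. In that case we count the sublattices that are modules over the maximal order of $\Q(\sqrt\Delta)$ at the primes dividing $j$. The largest such sublattice has index $l_0$. So the count is the number of ideals of norm $j/l_0$, which is $\sum_{l_0\mid l\mid j}\big(\frac\Delta{j/l}\big)$. Using \eqref{inv}, \eqref{equiv}, and $\chi\cdot\big(\frac\Delta\cdot\big)=\chi_m$, we obtain
\[
(\phi|T_j)(Q)=j^{\kappa-1}\sum_{l\mid j,\ lQ\text{ integral}}\chi_m(j/l)\,\phi_{l\beta}(lQ).
\]
Note that $Q^{-\kappa}=l^\kappa(lQ)^{-\kappa}$. Comparing with \eqref{hecke} and applying \eqref{symbol} to each pair $(l^2m,l\beta)$ gives
\[
C^{-1}\pi^{-n}\langle f_{m,\beta}|T,f_{x_0}\rangle\equiv\Psi_{\phi|T}(\mathfrak s)=\Psi_\phi(T\mathfrak s)\pmod{\mathcal E_D}.
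\]
Here $\Psi_\phi$ is regarded as a linear map on the space of rational modular symbols of weight $2\kappa$ for $\Gamma'$.

The symbol $\mathfrak s$ is cuspidal, because $0<k-1<2\kappa-2$. Integration gives a Hecke-equivariant perfect pairing between the cuspidal symbols and $S_{2\kappa}(\Gamma')\oplus\overline{S_{2\kappa}(\Gamma')}$ (see \cite{Me}). Hence $T\mathfrak s=0$, which proves the theorem.\qed

\subsection{Proof of Corollary \ref{C6}}
Here $L'=\Z^5$ with $-4q(a,b,c,a',c')=b^2-4ac-4a'c'$. Write $d_i=r_i^2-4n_i$ with integers $r_i,n_i$. Since $d_2$ is fundamental, the vectors occurring in $F_{k,d_2}$ are primitive. They form one $\mathrm{Sp}_4(\Z)$-orbit by Humbert's theorem. So we may take $\mu$ proportional to $(1,r_2,n_2,0,0)$.

The values of $t_\lambda$ are $b/\sqrt{d_1d_2}$ with $b=r_1r_2-2s$ and $s\in\Z$. The corresponding vectors are $(-Y,2X+r_1,r_2X+n_2Y+s,a',c')$, where $X,Y,a',c'\in\Z$ satisfy
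\[
H(X,Y):=X^2+r_2XY+n_2Y^2+r_1X+sY+n_1=a'c'.
\]
The singular series of this equation is $\mathfrak S=\sum_{l\ge1}l^{-2}\mathcal F_l$, where
\[
\mathcal F_l:=\frac1l\sum_{h\in(\Z/l\Z)^\times}\sum_{X,Y\bmod l}\mathbf e\Big(\frac{hH(X,Y)}l\Big).
\]
Let $\psi$ be the genus character attached to $d_2$. By Proposition 2 in Section I.2 of \cite{GKZ},
\[
\frac1a\sum_{l\mid a}\Big(\frac{d_2}l\Big)\mathcal F_{a/l}=\begin{cases}\psi\big(\big[a,b,\frac{b^2-d_1d_2}{4a}\big]\big)&\text{if }4a\mid b^2-d_1d_2,\\0&\text{otherwise.}\end{cases}
\]
Hence $L(2,\chi)\mathfrak S=\sum\psi([a,b,c])/a$, summed over $a>0$ with $b^2-4ac=d_1d_2$.

By \eqref{siegel}, formula \eqref{period} thus holds with $\Delta=d_1d_2$ and with $\psi$ in place of $\phi_\beta$. We have $\psi(lQ)=\chi(l)\psi(Q)$. Moreover, $\psi$ satisfies \eqref{inv} for every integral $g$ of determinant prime to $d_2$. So the proof of Theorem \ref{T5} applies with $\Gamma'=\SL_2(\Z)$. The last assertion holds because there are no cusp forms of level one and weight $6$, $10$, or $14$.\qed

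\begin{example}
Let $k=4$, and let $S$ be the sum in \eqref{period} with $\psi$ in place of $\phi_\beta$. Write $P_s=P_{\psi,s}$. The relation $\{0,\infty\}=\{0,1\}+\{1,\infty\}$ gives
\[
\int_0^{i\infty}(P_\infty-P_{-1})(z)\,z^4dz=\int_0^{i\infty}P_\infty(z)(z+1)^4dz.
\]
Since $P_\infty(iy)$ is real, only $4z+4z^3$ contributes to the real part of the right side. The forms with $a>0>c$ cancel under $[a,b,c]\mapsto[-c,-b,-a]$. The forms with $a,c>0$ give $8S$, by the symmetry $a\leftrightarrow c$. Therefore
\[
S=\frac14\sum_{a>0>c}\psi(Q)\,\re\int_1^{i\infty}\frac{(z-1)^4}{Q(z,1)^3}\,dz.
\]
For $(d_1,d_2)=(5,8)$ there are twenty terms. Evaluating them shows that $36000\,\pi^3S$ equals \eqref{ex}.
\end{example}

\section{Future questions}\label{S7}

We close with three problems that this paper does not settle.
\begin{enumerate}[leftmargin=*]
\item Theorems \ref{T1} and \ref{T3} define a Hermitian form on the span of the $f_\A$ and the elements of $\mathbb S$ with compact polar divisor. We do not know whether \eqref{def} exists for two arbitrary non-compact polar divisors, which may approach each other very rapidly at the boundary.
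\item In the two excluded cases the proof of Lemma \ref{L2} breaks down. We expect additional boundary terms in Theorem \ref{T3} there.
\item Theorem \ref{T5} does not cover square $D$, and in particular it says nothing about $\langle f_\A,f_\A\rangle$. It would also be interesting to find the optimal level $N$, and to interpret the factorization of the number $\eta$ in terms of intersections of cycles at finite primes.
\end{enumerate}

\end{document}
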